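# Spectral extremal results on 2-planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ${\rm spex}_k(n)$ be the largest spectral radius of a $k$-planar graph of order $n$, and let ${\rm SPEX}_k(n)$ be the set of graphs attaining it. For large $n$, this set was determined by Tait and Tobin for $k=0$ and by Zhang, Wang and Wang for $k=1$. The problem has been open for every $k\ge2$. We first prove that, for each fixed $k\geq 1$ and large $n$, every graph in ${\rm SPEX}_k(n)$ has two dominating vertices. It follows that ${\rm spex}_k(n)=\sqrt{2n}+c_k+o(1)$ with $c_k=\Theta(\sqrt k)$. We then solve the case $k=2$ for all large $n$. A 2-planar graph with two dominating vertices has at most $\lfloor 14n/3\rfloor-10$ edges, and this is sharp. The set ${\rm SPEX}_2(n)$ consists of one explicit graph, whose shape depends on $n$ modulo 3, and ${\rm spex}_2(n)=\sqrt{2n}+\frac{19}{6}+O(n^{-1/2})$.

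## 1 Introduction

For a graph $G$, we write $A(G)$ for its adjacency matrix, $\rho(G)$ for its spectral radius and $e(G)$ for its number of edges. The join of $G$ and $H$ is denoted by $G\vee H$. A drawing is *$k$-plane* if each edge is crossed at most $k$ times, and a graph with such a drawing is *$k$-planar*. Let ${\rm spex}_k(n)$ be the maximum of $\rho(G)$ over all $k$-planar graphs of order $n$, and let ${\rm SPEX}_k(n)$ be the set of maximizers.

Boots and Royle [3] and Cao and Vince [5] conjectured that ${\rm SPEX}_0(n)=\{K_2\vee P_{n-2}\}$ for $n\ge9$. Tait and Tobin [15] proved this for large $n$, and Liu, Ning and Wang [12] recently proved it in full. Zhang, Wang and Wang [18] showed that, for large $n$, the only member of ${\rm SPEX}_1(n)$ is the join of $K_2$ with the square of a path plus the edge between its ends. For 1-planar graphs with forbidden subgraphs, see [10, 16, 19]. Xu and Chang [16] asked for which classes beyond planar graphs the maximizer can be determined. Li, Liu and Zhang [11, Section 1.4.4] pointed out that no result of this kind is known for $k\ge2$.

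**Question 1.1.** For $k\ge2$ and large $n$, what are ${\rm spex}_k(n)$ and ${\rm SPEX}_k(n)$?

Our first two results hold for every $k$.

**Theorem 1.1.** *For fixed $k\ge1$ and sufficiently large $n$, every graph in ${\rm SPEX}_k(n)$ has the form $K_2\vee H$.*

**Theorem 1.2.** *For each $k\ge1$ there is a constant $c_k$ with $\sqrt k-\frac12\le c_k\le6\sqrt k$ such that ${\rm spex}_k(n)=\sqrt{2n}+c_k+o(1)$.*

Theorem 1.1 leads to the question of how dense a $k$-planar join $K_2\vee H$ can be. For $k=1$, such joins were studied in [7, 19]. For $k\le1$, two dominating vertices cost at most a constant number of edges. For $k=2$ the loss is linear in $n$, since a 2-planar graph can have $5n-10$ edges [14].

**Theorem 1.3.** *For sufficiently large $n$, a 2-planar graph of order $n$ with two dominating vertices has at most $\lfloor14n/3\rfloor-10$ edges, and this bound is attained.*

We now describe the extremal graph. Put $N=n-2$. A binary word $z=z_2z_3\cdots z_{N-4}$ is *regular* if it begins with $110$, ends with $011$ and does not contain $111$. For such a word, let $H(z)$ be the graph on $\{1,\dots,N\}$ whose edges are:

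- all pairs $\{i,j\}$ with $|i-j|\le2$;
- all pairs $\{i,i+3\}$ with $z_i=1$;
- all pairs inside $\{1,\dots,5\}$, and all pairs inside $\{N-4,\dots,N\}$.

Let $H_n=H(z)$, where
$$z=\begin{cases}(110)^{t}\,11&\text{if } n=3t+9,\\ (110)^{\lfloor t/2\rfloor}(011)^{\lceil t/2\rceil}&\text{if } n=3t+7,\\ 110\,1\,(011)^{t}&\text{if } n=3t+11.\end{cases}$$
The next theorem answers Question 1.1 for $k=2$.

**Theorem 1.4.** *For sufficiently large $n$, we have ${\rm SPEX}_2(n)=\{K_2\vee H_n\}$. In particular, ${\rm spex}_2(n)=\sqrt{2n}+\frac{19}6+O(n^{-1/2})$.*

When $3\nmid n$, the periodic pattern has one irregularity. It lies next to an end if $n\equiv2\pmod 3$, and in the middle if $n\equiv1\pmod 3$. For $k\ge3$ we do not determine $c_k$ or the graph $H$ in Theorem 1.1, and these questions remain open.

The proof of Theorem 1.1 finds the large Perron entries and then reattaches an exceptional vertex to them, as in Tait and Tobin [15], Cioabă, Desai and Tait [6] and Fang, Lin, Shu and Zhang [8]. Here room for that vertex must first be cleared in the drawing. For Theorem 1.3 we study the subgraph of uncrossed edges, which Bekos, Kaufmann and Raftopoulou [2] used for 2-planar graphs with $5n-10$ edges. For Theorem 1.4 we use the walk expansion of the spectral radius of a join [10, 17].

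## 2 Proofs of Theorems 1.1 and 1.2

Fix $k\ge1$. The crossing lemma [1] says that a graph with $n$ vertices and $m\ge4n$ edges has at least $m^3/(64n^2)$ crossings in every drawing. Hence a $k$-planar graph of order $n$ has at most $Cn$ edges, where $C=6\sqrt k$. Counting copies of $K_{3,3}$ shows that $K_{3,\tau}$ has crossing number at least $\tau(\tau-1)/6$. So $K_{3,\tau}$ is not $k$-planar for $\tau=9k+2$.

Let $n$ be large, $G\in{\rm SPEX}_k(n)$ and $\rho=\rho(G)$. Then $\rho\ge\rho(K_{2,n-2})=\sqrt{2n-4}$.

**Lemma 2.1.** *Two vertices $u,v$ of $G$ have $n-o(n)$ common neighbors.*

*Proof.* Fix $\varepsilon>0$ and let $L=\{y:d(y)\ge\varepsilon n\}$, so that $|L|\le2C/\varepsilon$. Orient $G-L$ with all out-degrees at most $2C$. The matrix of this orientation has norm at most $\sqrt{2C\varepsilon n}$ (compare [9]). Let $M$ be the biadjacency matrix between $L$ and the other vertices. Then $\rho\le\|M\|+|L|+2\sqrt{2C\varepsilon n}$, so $\|M\|^2\ge(2-O(\sqrt\varepsilon))n$. In particular $|L|\ge2$.

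Take a non-negative unit vector $a$ on $L$ with
$$\|M\|^2=\sum_{w\notin L}\Big(\sum_{y\in N(w)\cap L}a_y\Big)^2 .$$
Let $a_1\ge a_2\ge a_3$ be its largest entries, with $a_3=0$ if $|L|=2$, and let $u,v$ carry $a_1,a_2$. At most $\tau\binom{|L|}3$ vertices $w$ have three or more neighbors in $L$, and they contribute $O_\varepsilon(1)$. Any other $w$ contributes at most $2$. If it is not adjacent to both $u$ and $v$, it contributes at most $(a_1+a_3)^2\le\frac32$. Thus $u$ and $v$ have at least $(1-O(\sqrt\varepsilon))n$ common neighbors. As $\varepsilon$ is arbitrary, the lemma follows. ∎

We call $u,v$ the *hubs*. An edge from a hub to a non-hub is a *spoke*, and a path $uwv$ is the *meridian* of $w$. Let $R=N(u)\cap N(v)$ and $Z=V(G)\setminus(R\cup\{u,v\})$. Let $x$ be a non-negative eigenvector for $\rho$ with largest entry 1.

**Lemma 2.2.** *We have $x_u,x_v=1-o(1)$, and $x_y=o(1)$ uniformly for all other vertices $y$.*

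*Proof.* A non-hub $y$ has fewer than $\tau$ neighbors in $R$. Hence $d(y)=o(n)$, and $\sum_{w\in Z}d(w)\le(2C+\tau+1)|Z|=o(n)$. Since $\rho x_w\le d(w)$ for all $w$,
$$\rho^2x_y\le2\rho+\sum_{w\in N(y)\setminus\{u,v\}}d(w)=o(n).$$
So $x_y=o(1)$, and we may assume $x_u=1$. Finally, $\rho(x_u-x_v)\le1+\sum_{w\in Z}x_w=o(\rho)$. ∎

***Proof of Theorem 1.1.*** Suppose that $Z\ne\varnothing$ or $uv\notin E(G)$, and fix a $k$-plane drawing. Let $Z^+$ consist of $Z$ and its neighbors in $R$. Only $o(n)$ edges meet $Z^+$, and each crosses at most $k$ meridians. So some $w_0\in R\setminus Z^+$ has a meridian crossed by none of them.

Let $Y$ consist of $w_0$ and the non-hub ends of the edges crossing this meridian. Then $Y\subseteq R\setminus Z^+$ and $|Y|\le4k+1$. Each $y\in Y$ has degree at most $\tau+1$, so $x_y=O(1/\rho)$. If $Z\neq\varnothing$, choose $w\in Z$ with at most $2C$ neighbors in $Z$. It misses a hub, so $\rho x_w\le1+o(1)$ by Lemma 2.2.

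Delete $Y$, $w$ and the edge $uv$, as far as they exist. The former meridian of $w_0$ now contains a $u$–$v$ arc whose interior meets no edge. Along this arc draw $uv$, and put back the deleted vertices, each joined only to $u$ and $v$. The new graph $G'$ is $k$-planar. Let $x'$ agree with $x$, except that $x'_w=(x_u+x_v)/\rho$.

We compare $x'^{\rm T}(A(G')-\rho I)x'$ with $x^{\rm T}(A(G)-\rho I)x=0$. The edges lost at $Y$ cost $o(1/\rho)$. The terms involving $w$ change from $\rho x_w^2\le(1+o(1))/\rho$ to $(4-o(1))/\rho$. If $uv$ is new, it adds $2-o(1)$. The total change is positive, so $\rho(G')>\rho$, a contradiction. ∎

If $K_2\vee H$ is $k$-planar, then $H$ has maximum degree less than $\tau$. Let $W_i(H)=\mathbf 1^{\rm T}A(H)^i\mathbf 1$ be the number of walks of length $i$. For $\xi>\tau$, put
$$F_H(\xi)=\mathbf 1^{\rm T}(\xi I-A(H))^{-1}\mathbf 1=\sum_{i\ge0}W_i(H)\,\xi^{-i-1}.$$

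**Lemma 2.3** (see [10, 17]). *Let $K_2\vee H$ and $K_2\vee H'$ be $k$-planar of large order $n$, and let $\rho=\rho(K_2\vee H)$. Then $\rho=1+2F_H(\rho)$. If $F_{H'}(\rho)>F_H(\rho)$, then $\rho(K_2\vee H')>\rho$.*

*Proof.* The Perron vector with value 1 on the hubs equals $2(\rho I-A(H))^{-1}\mathbf 1$ on $H$. The eigenvalue equation at a hub gives the first statement. The second follows because $F_{H'}$ is decreasing. ∎

With $N=n-2$, Lemma 2.3 gives $\rho^2-\rho=2N+4e(H)/\rho+O(1)$. Therefore
$$\rho(K_2\vee H)=\sqrt{2n}+\frac12+\frac{e(H)}N+O(n^{-1/2}).\tag{1}$$

***Proof of Theorem 1.2.*** Let $g(N)$ be the largest size of a graph $H$ of order $N$ for which $K_2\vee H$ is $k$-planar. Clearing one meridian as above, we can make $uv$ uncrossed at the cost of at most $(4k+1)\tau$ edges of $H$. Two drawings in which $uv$ is uncrossed can be glued along $uv$. Hence $g(N_1+N_2)\ge g(N_1)+g(N_2)-2(4k+1)\tau$, and $g(N)/N$ converges by Fekete's lemma.

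Put $c_k=\frac12+\lim g(N)/N$. The asymptotic formula follows from (1) and Theorem 1.1. Since $g(N)+2N\le Cn$, we have $c_k\le6\sqrt k$. For $m=\lfloor2\sqrt k\rfloor$, the convex drawing of $K_{m+2}$ is $k$-plane. Gluing copies of it along an uncrossed edge gives $c_k\ge m/2\ge\sqrt k-\frac12$. ∎

## 3 Proof of Theorem 1.3

From now on $k=2$. Call a graph $H$ of order $N$ *admissible* if $K_2\vee H$ is 2-planar. Put
$$D(H)=8N-3e(H),\qquad \psi(H)=\sum_{w\in V(H)}(d_H(w)-4)(d_H(w)-6).$$
Theorem 1.3 amounts to $D(H)\ge5$, together with a construction. We will also describe the graphs with $D(H)\le7$. We need one known result.

**Lemma 3.1** ([13, Lemma 1.1]). *Every 2-planar graph has a 2-plane drawing that is simple, that is, any two edges have at most one common point.*

An admissible graph with $N\ge7$ is *reduced* if it is connected, no edge can be added while keeping it admissible, its minimum degree is at least 2, and every three vertices together meet at least 8 edges. If one of the last three conditions fails, then adding an edge or deleting at most three vertices lowers $D$ by at least 3.

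Until further notice, $H$ is reduced. Then $G=K_2\vee H$ is 3-connected. Fix a simple 2-plane drawing of $G$ on the sphere with the fewest crossings, and let $S$ be the plane spanning subgraph of uncrossed edges. We use the following terms.

- A *cell* is a region of the drawing, and a *face* is a face of $S$.
- A face $f$ has $s=s(f)$ *sides* and $s$ *corners*, counted along its boundary walks. The crossed edges inside $f$ are its *chords*, and $j=j(f)$ is their number.
- A *cluster* is a component of the graph whose nodes are the crossed edges, two being adjacent when they cross. Each cluster is a path or a cycle.
- A corner of a disc face is *covered* if a side or chord of that face joins the two neighboring corners. Such a chord is the *ear* of the corner. Corners of other faces are uncovered.

**Lemma 3.2.**

*(i) Every face is a triangle without chords, or a disc or annulus whose chords form one cluster. In the latter case each corner has one or two chords, and $s\ge j$. If a disc face has $s=j$, all its corners are covered.*

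*(ii) $S$ has minimum degree at least 2. A disc face with $s\le7$ has $s$ distinct vertices.*

*(iii) A disc face has at most $2s-5-j$ uncovered corners, unless its cluster is a cycle of length 3 or 4.*

*Proof.* We begin with a standard observation on cells (compare [4]). Since $G$ is 2-connected, no vertex of $G$ occurs twice on the boundary of a cell. Let $x,y$ be two vertices on a cell. They are adjacent because $H$ is edge-maximal. The edge $xy$ is uncrossed, since otherwise we could redraw it in the cell. Together with an arc through the cell it forms a closed curve, and by 3-connectivity one side of this curve is empty. So $xy$ lies on the boundary of the cell.

Thus a cell is either an uncrossed triangle, or it has at most two vertices and all its crossings belong to one cluster. It follows that each face other than an empty triangle contains exactly one cluster, say $e_1,\dots,e_j$ in order. If the cluster is a path, the face is a disc.

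A *leg* is the part of a chord between an end and the nearest crossing. The remaining parts of the chords form a path or a closed curve. If they form a closed curve with legs on only one side, the other side is a cell without vertices, and the face is a disc. If there are legs on both sides, the face is an annulus.

Walk around the cluster. Two consecutive legs with different ends are separated by a side of the face. Two consecutive legs with the same end lie in one corner. Consecutive legs at the same crossing have different ends, as the drawing is simple. Call the other consecutive pairs *slots*, and call a slot *closed* if its legs have the same end. Let $o$ be the number of open slots.

Each leg lies in at most one slot, so each corner has one or two chords. Counting the pairs at a common crossing, we get $s=4$ for $j=2$, $s=j+1+o$ for a path with $j\ge3$, and $s=j+o$ for a cycle. In a disc face whose cluster is a cycle, the $i$th slot consists of legs of $e_{i-1}$ and $e_{i+1}$. If this slot is closed, $e_i$ covers the resulting corner. This proves (i).

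Every leg is next to a side, and $4\le d_G(w)\le3d_S(w)$, so $d_S(w)\ge2$ for every vertex $w$. Suppose that a vertex occupies two corners of a disc face with $s\le7$. These corners are at distance 3 along the boundary, so at most one corner is neither equal nor adjacent to one of them. The chords at the two corners must both end there, which gives a multiple edge. This proves (ii).

For (iii), all corners are covered when $s\le4$. For a cycle, at most $2o$ corners are uncovered, and $2o\le2s-5-j$ when $j\ge5$.

Now let the cluster be a path with $j\ge3$, so that $2s-5-j=s-4+o$. The leg of $e_2$ at its crossing with $e_1$ is alone in its corner, and $e_1$ covers that corner. There is also a slot formed by legs of $e_1$ and $e_3$, and if it is closed then $e_2$ covers its corner. The same holds at the other end of the path, with a different slot. So at least $4-o$ corners are covered. ∎

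Let $w\in V(H)$ have $d_S(w)=2$. Its two corners are not both covered, since its two neighbors in $S$ are joined by only one edge. Choose an uncovered corner at $w$ and call it *marked*. Let $\mu(f)$ be the number of marked corners of $f$. For a disc face, put $\lambda(f)=2s-5-j-\mu$.

**Lemma 3.3.** *Every disc face has $\lambda\ge0$.*

*Proof.* By Lemma 3.2(iii), only cycles of length 3 and 4 need attention. A marked corner with one chord belongs to a vertex of degree at most 3 in $H$. Three consecutive such vertices would meet at most 7 edges of $H$, which is impossible as $H$ is reduced.

If $j=3$, all slots are open. Then $s=6$, $\mu\le4$ and $\lambda\ge0$.

If $j=4$, two opposite slots cannot both be closed, so two consecutive slots are open. Their four corners are consecutive and have one chord each. Hence $\mu\le2o-1=2s-5-j$. ∎

We now assign charges. For a face $f$, let $h$ be the number of corners at hubs. Let $\sigma_u$ count the spokes at $u$ in $f$, where a chord counts 1 and a side counts $\frac12$. Define $\sigma_v$ likewise, and put $\sigma=\sigma_u+\sigma_v$ and $\theta=\sigma_u-\sigma_v$. Let ${\rm ar}(f)$ be $s-2$ for a disc and $s$ for an annulus. For faces $f$ and vertices $w\in V(H)$, set
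$${\rm ch}(f)=\tfrac{27}2{\rm ar}(f)-3\big(j+\tfrac s2\big)-3(s-h)-2\sigma-3\mu,\qquad {\rm ch}(w)=3\max\{d_S(w)-3,0\}.$$
Euler's formula and double counting give
$$\sum_f{\rm ar}=\sum_f\sigma=2N,\qquad\sum_f\big(j+\tfrac s2\big)=e(H)+2N+1,\qquad\sum_f(s-h)=\sum_{w\in V(H)}d_S(w).$$
Also, $\sum_f\mu$ is the number of vertices of $H$ with $d_S=2$. Therefore
$$\sum_f{\rm ch}(f)+\sum_w{\rm ch}(w)=D(H)-3.\tag{2}$$

For an annulus, the bounds $j\le s$, $\mu\le s-h$ and $\sigma\le3h$ give ${\rm ch}(f)\ge3s\ge9$. For a disc,
$${\rm ch}(f)=3\lambda+3s-12+3h-2\sigma.\tag{3}$$
Suppose $uv$ occurs $\beta$ times as a side of $f$. Then $2h-2\beta$ sides are spokes. Each hub corner has at most two chords, so $\sigma\le3h-\beta$. Each other corner meets at most two spokes of $f$, so $\sigma\le2s-3h+\beta$. Adding these bounds gives $\sigma\le s$. By (3),
$${\rm ch}(f)\ge2s-12+(3h-\sigma)+(s-\sigma)\ge2s-12.$$
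In particular ${\rm ch}(f)\ge5$ when $s\ge8$, because $3h=\sigma=8$ is impossible.

A face is *complete* if every spoke joining two of its vertices is one of its sides or chords. Triangles and quadrilaterals are complete and have $\lambda=1$. For disc faces with $s\le7$, equation (3) gives the following values of ${\rm ch}(f)$.

| | $s=3$ | $s=4$ | $s=5$ | $s=6$ | $s=7$ |
|---|---|---|---|---|---|
| no hub | $0$ | $3$ | $\ge3$ | $\ge6$ | $\ge9$ |
| one hub ($\sigma\le3$) | $1$ | $2$ | $3\lambda+6-2\sigma$ | $\ge3$ | $\ge6$ |
| $uv$ is a side ($\sigma\le5$) | $4$ | $3$ | $3\lambda+9-2\sigma$ | $3\lambda+12-2\sigma$ | $\ge5$ |
| $uv$ is a chord ($\sigma\le4$) | – | $5$ | $3\lambda+9-2\sigma$ | $3\lambda+12-2\sigma$ | $\ge7$ |

The remaining faces are treated in the next lemma. A *middle* corner is a corner whose two neighboring corners are at $u$ and $v$.

**Lemma 3.4.** *Let a face $f$ contain both hubs, with $uv$ neither a side nor a chord of $f$. Then ${\rm ch}(f)\ge1$, with equality only for a complete pentagon with $\theta=0$. Moreover, one of the following holds:*

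*(i) ${\rm ch}(f)\ge5$, or ${\rm ch}(f)=4$ and $\theta(f)=0$;*

*(ii) $f$ is a complete hexagon with opposite hubs, and ${\rm ch}(f)=3$;*

*(iii) $f$ is a disc with $5\le s\le7$, and it has exactly one middle corner, which is marked.*

*Proof.* We may assume that $f$ is a disc with $5\le s\le7$. It then has at most one middle corner, and such a corner is uncovered. We use repeatedly that chords with alternating ends cross.

*Pentagons.* Each hub has a chord, so $f$ is complete, $\sigma=4$, $\theta=0$ and ${\rm ch}(f)=1+3\lambda$. If the middle corner is unmarked, then $\lambda\ge1$.

*Hexagons.* If $\sigma=4$, each hub has one chord and (i) holds. So let $\sigma\ge5$. Let $y$ be the number of chords that are not ears of non-hub corners. Then $\mu\le4-(j-y)$, so $\lambda\ge3-y$. If there is an unmarked middle corner, then $\lambda\ge4-y$.

First let $f=(u,a,v,b,c,d)$. By symmetry, $ub$ and $uc$ are chords. If $vd$ is a chord, it crosses both, so $ab$ and $ac$ are not chords and $ad$ is one. Then $ub$ crosses $vd$ and $ad$, so $vc$ is not a chord. Hence $\sigma=5$. The number $y$ counts only $ub$, $vd$ and the chords at $a$, so $y\le3$ whether or not $vd$ is a chord. Thus ${\rm ch}(f)=2+3\lambda$, and (i) or (iii) holds.

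Next let $f=(u,a,b,v,c,d)$. By symmetry, $ub$ and $va$ are chords. They cross each other, $ub$ crosses every chord at $a$, and $va$ crosses every chord at $b$. Hence $y\le2$ and $\lambda\ge1$. This gives (i), unless $\sigma=6$ and $\lambda=1$, which is (ii).

*Heptagons.* Here ${\rm ch}(f)=3\lambda+15-2\sigma\geq 3$, and (i) holds unless $\sigma=6$ and $\lambda=0$. In that case both hubs have two chords, so the cluster is not a cycle of length 3 or 4. By Lemma 3.2(iii), every uncovered corner is marked. If there is a middle corner, (iii) holds.

Otherwise $f=(u,a,a',v,b,c,d)$. Both hub corners are covered, so $ad$ and $a'b$ are chords. With the four spokes this gives $j\geq 6$, and $\mu=9-j>0$. By Lemma 3.2(i), $j=6$ and $\mu=3$. So at most two of the four spoke chords are ears, which forces $ub$ and $vd$ to be chords. They cross each other, $ub$ crosses $ad$, and $vd$ crosses $a'b$. Thus neither $vc$ nor $uc$ is a chord. Then $c$ has no chord, a contradiction. ∎

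A *cap* is a pentagon with side $uv$, $\sigma=5$ and $\lambda=0$. We record what has been shown.

- **(a)** The only faces of negative charge are caps. There are at most two. Each is complete, with charge $-1$ and $\theta=0$.
- **(b)** The faces of charge 0 are the hubless triangles and the complete one-hub pentagons with $\lambda=0$. We call these pentagons *standard*. For both kinds, $3\mid\theta$.
- **(c)** A face of charge 1 is a one-hub triangle, a pentagon with side $uv$, or a complete pentagon with both hubs and $\theta=0$.

In particular, an incomplete face has charge at least 1, and at least 2 unless it is a pentagon with side $uv$.

**Lemma 3.5.** *If $f=(u,v,a,b,c)$ is a cap, then there is a vertex of $H$ with $d_S\ge4$, a hubless face with $s\ge4$, or an incomplete face. It can be found among $a,b,c$, the vertices of the hubless triangles at $b$, and the faces at these vertices.*

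*Proof.* Suppose not. Both spokes at $b$ are chords of $f$, so all other faces at $b$ are hubless triangles. If $d_S(b)=2$, then $abc$ is a face, and the face beyond $ac$ contains the path $ucav$. If $d_S(b)=3$, then $abd$ and $cbd$ are faces for some $d$, and the face beyond $cd$ contains the path $ucda$. In both cases this face contains $u$ and $a$, while $ua$ is a chord of $f$. So it is incomplete, a contradiction. ∎

A vertex $w\in V(H)$ is a *core vertex* if $d_S(w)\le3$ and all faces at $w$ are standard pentagons. Every face at $w$ containing $u$ contains the spoke $uw$, and likewise for $v$. Hence $w$ has exactly two non-hub neighbors in $S$, and the edges to them each separate a pentagon at $u$ from a pentagon at $v$. So the core vertices induce paths in $S$. They cannot form a cycle, since the pentagons along it would cover the sphere and leave no room for $uv$.

Along such a path, the pentagons at $u$ cut out consecutive subpaths of length 3, and so do the pentagons at $v$. The two families have different endpoints because $d_S\le3$. By edge-maximality, the vertices of any pentagon form a clique. Thus, away from the non-core vertices, $H$ looks like the following graph $\Pi$ on $\mathbb Z$: distinct $i,i'$ are adjacent if $|i-i'|\le2$, or if $|i-i'|=3$ and $3\nmid i$. Let $\alpha_i$ be the average, over one period of $\Pi$, of the number of walks of length $i$ from a vertex.

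**Lemma 3.6.** *A reduced graph $H$ has $O(D(H))$ non-core vertices. Every non-empty admissible graph $H$, reduced or not, satisfies $D(H)\ge3$ and*
$$|W_i(H)-\alpha_iN|\le K^iD(H)\qquad(i\ge1),\tag{4}$$
*where $K$ is an absolute constant.*

*Proof.* First let $H$ be reduced. If there is one cap, Lemma 3.5 gives a term of charge at least 1. If there are two caps, it gives a term of charge at least 2. So $D(H)\ge3$ by (2).

By (2), there are $O(D(H))$ vertices with $d_S\ge4$, and the faces of non-zero charge have total length $O(D(H))$. In the identity $\sum_f({\rm ar}-\sigma)=0$, a standard pentagon contributes 0 and a hubless triangle contributes 1. So there are also only $O(D(H))$ hubless triangles. This bounds the number of non-core vertices.

Degrees in $H$ are less than $\tau$, so $O(\tau^iD(H))$ vertices lie within distance $i$ of a non-core vertex. The other vertices form $O(\tau^iD(H))$ subpaths. On these, the number of walks of length $i$ from a vertex is the same as in $\Pi$. This proves (4).

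For general $H$, use induction on the order and then on the number of non-edges. If $N\le6$, then $D(H)\ge8N-3\binom N2\ge3$, and (4) is trivial. Both $D$ and $W_i-\alpha_iN$ are additive over components. Any other reduction step lowers $D$ by at least 3. It changes $W_i-\alpha_iN$ by at most $K^i$, if $K$ is large enough. ∎

**Lemma 3.7.** *Let $H$ be reduced, with $N$ large and $D(H)\le7$. Then one of the following holds.*

*(A) The edge $uv$ is uncrossed. The two faces at $uv$ are pentagons with no common non-hub vertex, and no other face contains both hubs.*

*(B) The edge $uv$ is a chord of a face $f$, and no other face contains both hubs. The face $f$ is a pentagon or a hexagon with opposite hubs. In the hexagon case, the edges crossing $uv$ are disjoint.*

*Proof.* The total charge is at most 4. By Lemma 3.6, $S$ contains a path $uq_1q_2v$ with core vertices $q_1,q_2$.

Suppose $Q$ is the edge $uv$ of $S$, or a path $uav$ of $S$. Together with $uq_1q_2v$ it forms a cycle, which divides the sphere into two *halves*. The charge of a half is the total charge of its faces and its interior vertices.

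Sum $\theta$ over the faces of a half. The spokes of an interior vertex cancel, as do the two sides $uq_1$ and $vq_2$, and $Q$ contributes 0. The chords $vq_1$ and $uq_2$ lie in different halves. So the sum is $\pm1$. Hence each half contains a *twisted* face, meaning one with $3\nmid\theta$. By (a) and (b), a twisted face has positive charge.

**Case 1.** $uv$ is uncrossed.

Take $Q=uv$. Fix a half, let $\Sigma$ be its charge, and let $f$ be its face at $uv$. Only $f$ can have negative charge in this half. We show that $\Sigma\ge1$, and that $\Sigma\ge4$ unless $f$ is a pentagon and is the only face of the half containing both hubs. Since the two halves have total charge at most 4, this gives (A).

**Subcase 1.1.** $f$ is not a pentagon.

If $f$ is a quadrilateral, then ${\rm ch}(f)=3$ and $\theta(f)=0$, and the twisted face gives $\Sigma\ge4$. Otherwise ${\rm ch}(f)\ge4$, unless $f=(u,v,a,b,c,d)$ is a hexagon with $\sigma=5$, $\lambda=0$ and charge 2.

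In that case each hub has two chords and $\mu=7-j$. By Lemma 3.2(i), $j\le5$, so $\mu\ge2$. Suppose neither $b$ nor $c$ is marked in $f$. Then $a$ and $d$ are marked, so $vb$ and $uc$ are not chords. The chords $ua,ub,vc,vd$ then form the whole cluster, which gives $\mu=3$, a contradiction. So by symmetry $b$ is marked in $f$.

The other face $f'$ at $b$ contains $a,b,c$. Each hub has a chord in $f$ to one of these vertices, so $f'$ is incomplete if it contains a hub. Thus ${\rm ch}(f')\ge2$, unless $f'$ is the triangle $abc$. In that event $d_S(a),d_S(c)\ge3$, so $d$ is marked. Then either $a$ or $c$ has positive charge, or the face beyond $ac$ contains the path $vacd$. That face is incomplete, because $vc$ or $vd$ is a chord of $f$. In all cases $\Sigma\ge4$.

**Subcase 1.2.** $f$ is a pentagon.

Either ${\rm ch}(f)\ge1$ or $f$ is a cap. For a cap, Lemma 3.5 gives a term of charge at least 2. This term lies in the same half, since the vertices named in that lemma are not core vertices. So $\Sigma\ge1$.

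Let $f'$ be another face of the half containing both hubs, and apply Lemma 3.4 to it.

- In case (i), $\Sigma\ge4$ is clear unless $f$ is a cap and ${\rm ch}(f')=4$. Then a third face is twisted, and again $\Sigma\ge4$.
- In case (ii), either ${\rm ch}(f)\ge1$, or the term from Lemma 3.5 is different from $f'$. So $\Sigma\ge4$.
- In case (iii), the vertex at the marked middle corner lies on a second face $f''\ne f$, where it has an unmarked middle corner. So $f''$ satisfies (i), and $\Sigma\ge-1+1+4$.

**Case 2.** $uv$ is a chord of a face $f$.

Now no charge is negative. By the table, $f$ is a pentagon, or a hexagon with $\sigma=4$ and charge 4.

**Subcase 2.1.** $f$ is a hexagon.

All other charges are 0, so no other face contains both hubs. If $f$ had a middle corner $a$, then for $Q=uav$ the half not containing $f$ would have no twisted face. So $f=(u,a,b,v,c,d)$.

Suppose that the edges crossing $uv$ are not disjoint, say they are $ac$ and $ad$. The chord at $b$ is then $ub$. Now $ac$ crosses $uv$ and $ub$, so $vd$ is not a chord. Also $ub$ crosses $ac$ and $ad$, so $va$ is not a chord. This contradicts $\sigma=4$.

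**Subcase 2.2.** $f=(u,a,v,b,c)$ is a pentagon.

Take $Q=uav$. Let $\Sigma_1$ be the charge of the half containing $f$, and let $\Sigma_2\ge1$ be the charge of the other half. We claim that $\Sigma_1\ge3$.

Suppose not. Then ${\rm ch}(f)=1$, so $f$ is complete and $\theta(f)=0$. By (c), the twisted face of the first half is a one-hub triangle. Every other face of this half is a hubless triangle or a standard pentagon, and its interior vertices have $d_S\le3$. The vertex $a$ lies on no face of this half except $f$.

Since $ub$ and $vc$ are chords of $f$, the face beyond $bc$ is a hubless triangle $bcd$. The faces beyond $cd$ and $bd$ contain $u$ and $v$, respectively, so they are distinct. Hence $d$ has a third neighbor $w$ in $S$, which lies on both faces and so is not a hub. These faces are therefore pentagons $(u,c,d,w,x)$ and $(v,b,d,w,y)$, where $x\notin\{a,b,c\}$.

If $x=y$, the third face at $x$ contains both hubs. If $x\ne y$, the third face at $w$ is hubless, because both spokes at $w$ are chords of the two pentagons. So it is the triangle $wxy$, and the face beyond $xy$ contains both hubs. Either way the first half has a second face containing both hubs, a contradiction.

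Thus $\Sigma_1=3$ and $\Sigma_2=1$. In the second half only the twisted face has non-zero charge, so by (b) and (c) no face there contains both hubs. Suppose a face $f'\ne f$ of the first half contains both hubs. Then ${\rm ch}(f')\le2$, so $f'$ has a marked middle corner by Lemma 3.4. This corner is not at $a$. The other face at that vertex then satisfies Lemma 3.4(i) and has charge at least 4, which is impossible. This proves (B). ∎

We no longer assume that $H$ is reduced.

**Lemma 3.8.** *Let $N$ be large and let $H$ be admissible. Then $D(H)\ge5$. If $D(H)\le7$, then either $H\cong H(z)$ for a regular word $z$, or $D(H)=7$ and $\psi(H)=-2$.*

*Proof.* First let $H$ be reduced with $D(H)\le7$. Remove from the sphere the edge $uv$ and the interiors of the faces containing both hubs. By Lemma 3.7, what remains is a disc $\Omega$ bounded by two $u$–$v$ paths of $S$. Let $A$ and $B$ be the sets of inner vertices of these paths. Then $(|A|,|B|)=(3,3)$ in case (A), and $(|A|,|B|)=(2,1)$ or $(2,2)$ in case (B). Let $H'$ be $H$ without the at most two edges crossing $uv$.

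No cluster in $\Omega$ has spokes at both hubs. So the meridians of the vertices inside $\Omega$ do not cross. Name these vertices $w_1,\dots,w_M$ in order from $A$ to $B$. Give $w_i$ the index $i$, the vertices of $A$ the index $0$, and those of $B$ the index $M+1$.

An edge of $H'$ between different indices stays between the meridians of its ends and crosses every meridian in between. It crosses only spokes at $u$ or only spokes at $v$, and we call it *upper* or *lower* accordingly. The indices of its ends differ by at most 3. If they differ by exactly 3, the edge is *long*, and no edge of $H'$ crosses it.

**Claim 3.1.** *If $w_i$ is an end of an upper long edge, then no edge of $H'$ crosses $uw_i$. The same holds for lower long edges and $vw_i$.*

Indeed, an edge crossing $uw_i$ must end at one of the two vertices over which the long edge passes. The long edge separates these two vertices from $uw_i$, so it would be crossed. This proves the claim.

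By Claim 3.1, the upper long edges inside $W=\{w_1,\dots,w_M\}$ span disjoint sets of gaps $w_iw_{i+1}$, and so do the lower ones. Let $\gamma$ be the number of gaps not spanned by the upper ones, plus the number not spanned by the lower ones. Then $W$ contains $(2M-2-\gamma)/3$ long edges. Let $\nu$ be the number of non-adjacent pairs $w_i,w_{i'}$ with $0<i'-i\le2$. Let $e_A$ and $e_B$ count the edges of $H'$ meeting $A$ and $B$. Then
$$D(H')=11+3\nu+\gamma+(8|A|-3e_A)+(8|B|-3e_B).\tag{5}$$
Since $D(H')\le13$, the number $\gamma$ is bounded.

Let the first upper and lower long edges inside $W$ start at $w_{1+p}$ and $w_{1+q}$. Note that $p\ne q$. Put
$$\varphi(A)=8|A|-3e_A+p+q+3\cdot[w_2w_4\notin E(H)],$$
where the bracket is 1 if the statement holds and 0 otherwise. Define $\varphi(B)$ symmetrically. By (5), $D(H')\ge11+\varphi(A)+\varphi(B)$. Call $A$ *full* if $A\cup\{w_1,w_2\}$ is a clique and exactly one edge joins $A$ to $w_3$.

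**Claim 3.2.** *If $|A|=3$, then $\varphi(A)\ge-3$. If moreover $\varphi(A)<0$, then $A$ is full and $p,q\ge1$. If $|A|\le2$, then $\varphi(A)\ge1$, with equality only if $A$ is full and $\{p,q\}=\{|A|-1,2\}$.*

To prove this, put $r=|A|$. Let $t\in\{0,1,2\}$ be the number of kinds, upper or lower, of long edges from $A$ to $w_3$. If two such edges are of the same kind, one of them separates the other's end in $A$ from $w_1$ and $w_2$. That end is then adjacent to neither. Hence
$$e_A\le\binom r2+2r+t,$$
and equality with $t=1$ means that $A$ is full.

Let $y\le4$ be the number of edges of $H'$ crossing the meridian of $w_1$. Claim 3.1 gives three facts:

- if $y\ge3$, then $p,q\ge1$, so $p+q\ge3$;
- if $t\ge1$, then $\max\{p,q\}\ge2$;
- if $t=2$, then $p+q\ge5$ and $w_2w_4\notin E(H)$.

Let $r=3$, so that $e_A\le6+y$. For $y\le2$, $y=3$ and $y=4$ we obtain $\varphi(A)\ge1$, $0$ and $-3$, respectively. If $\varphi(A)<0$, then $y=4$, $e_A=10$ and $w_2w_4\in E(H)$. So $t=1$ and $A$ is full.

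Let $r\le2$. If $t=2$, then $\varphi(A)\ge16-21+5+3=3$. If $e_A\le\binom r2+2r$, then $\varphi(A)\ge2$. Otherwise $A$ is full and $\varphi(A)\ge p+q-r$. For $r=1$ we have $p+q\ge2$. For $r=2$ we have $y=3$, so $p+q\ge3$. This proves the claim.

In case (A) we get $D(H)\ge11-3-3=5$. Since $D(H)\le7$, both $A$ and $B$ are full with $p,q\ge1$, and $\nu=0$. Number the vertices $1,\dots,N$ in order, so that the long edges from $A$ and $B$ are $\{3,6\}$ and $\{N-5,N-2\}$. Then $H=H(z)$ for a word $z$ beginning with $110$ and ending with $011$. Three consecutive ones would give two overlapping long edges of the same kind. So $z$ is regular.

In case (B) we get $D(H)\ge D(H')-6\ge7$, so equality holds throughout. Thus two edges cross $uv$, both ends are as in Claim 3.2, $\nu=0$, and there are no further unspanned gaps. In $H'$, every vertex of $W$ then has degree 4 or 6. An end of size two has degrees 3 and 4, and an end of size one has degree 3. The two edges crossing $uv$ add 1 to each degree in an end of size two, and add 2 in an end of size one. So $H$ has two vertices of degree 5, and all others have degree 4 or 6. Hence $\psi(H)=-2$.

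Finally, suppose that $H$ is not reduced and $D(H)\le7$. Apply a reduction step, or delete a smallest component. By Lemma 3.6, this gives an admissible graph with at least $N/2$ vertices and $3\le D\le4$. That graph is reduced, since a further step would give $D\le1$. This contradicts the bound $D\ge5$ just proved. ∎

The zeros of a regular word divide it into blocks of ones, of lengths $\ell_0,\dots,\ell_b\in\{0,1,2\}$ with $\ell_0=\ell_b=2$. We have $e(H(z))=2N+1+\sum\ell_i$ and $N-5=b+\sum\ell_i$. Therefore
$$D(H(z))=5+\sum_i(2-\ell_i).\tag{6}$$

***Proof of Theorem 1.3.*** By Lemma 3.8, $e(K_2\vee H)\le2N+1+\lfloor(8N-5)/3\rfloor=\lfloor14n/3\rfloor-10$. By (6), $D(H_n)\le7$, so it remains to show that $H_n$ is admissible.

Draw the path $1,2,\dots,N$ and the edge $uv$. Join $u$ from above to a set $U$, and $v$ from below to a set $V$, chosen as follows.

- If $n\equiv0\pmod 3$, take $U=\{3,6,\dots,N-4\}\cup\{N\}$ and $V=\{1\}\cup\{5,8,\dots,N-2\}$.
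- If $n\equiv2\pmod 3$, take $U=\{3,6\}\cup\{7,10,\dots,N-2\}$ and $V=\{1,N\}\cup\{5,8,\dots,N-4\}$.
- If $n\equiv1\pmod 3$ and $z=(110)^a(011)^b$ with any $a,b\ge2$, put $m=3a+2$. Take $U=\{3,6,\dots,N-2\}$ and $V=\{1,N\}\cup\{5,8,\dots,m\}\cup\{m+2,m+5,\dots,N-4\}$.

Add the edge $\{2,4\}$ on the side of $v$, and the edge $\{N-3,N-1\}$ on the side of the hub joined to $N$. Every face of this plane graph has length at most 5. Insert all diagonals in every face, keeping one copy of each repeated edge. The result is a 2-plane drawing of $K_2\vee H(z)$. ∎

## 4 Proof of Theorem 1.4

Only walks of length at most 4 are needed when $n\not\equiv1\pmod3$. For $n\equiv1\pmod3$ we need a finer comparison. Write $H_{a,b}=H((110)^a(011)^b)$.

**Lemma 4.1.** *There is an absolute constant $\rho_0$ such that $F_{H_{a+1,b-1}}(\rho)>F_{H_{a,b}}(\rho)$ whenever $\rho\ge\rho_0$ and $2\le a\le b-2$.*

*Proof.* Put $H=H_{a,b}$, $H'=H_{a+1,b-1}$ and $m=3a+2$. Then $H'$ arises from $H$ by replacing $\{m+2,m+5\}$ with $\{m,m+3\}$. Let $x=(\rho I-A(H))^{-1}\mathbf 1$, and define $x'$ likewise for $H'$.

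Relabel $H'$ by $i\mapsto2m+5-i$ to obtain a graph $H''$, and put $y_i=x'_{2m+5-i}$. Let $\zeta=x-y$ on the common vertices. Since $F_{H'}(\rho)-F_H(\rho)=x^{\rm T}(A(H')-A(H))x'$, we get
$$F_{H'}(\rho)-F_H(\rho)=\zeta_my_{m+2}+\zeta_{m+3}y_{m+5}-\zeta_{m+2}y_m-\zeta_{m+5}y_{m+3}.\tag{7}$$

Each vertex of $J=\{8,\dots,2m-3\}$ has the same neighbors in $H$ and $H''$, at most six in number. Hence $\rho\zeta_i=\sum_{l\sim i}\zeta_l$ for $i\in J$. The boundary of $J$ consists of $5,6,7$ and $2m-2,2m-1,2m$.

The vertices $3,4,5$ have degrees $5,5,7$ in $H$ and $6,4,6$ in $H''$. The vertices $6,\dots,10$ have the same neighbors in both graphs. Expanding $x$ and $y$ in powers of $1/\rho$, we find
$$\zeta_5=\rho^{-2}+O(\rho^{-3}),\qquad\zeta_6=\rho^{-3}+O(\rho^{-4}),\qquad\zeta_7=\rho^{-3}+O(\rho^{-4}).$$
These values are positive. At the right boundary it is $H''$ that ends first, and the same computation shows that $\zeta_{2m},\zeta_{2m-1},\zeta_{2m-2}$ are negative.

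So we can write $\zeta=f-g$, where $f$ and $g$ satisfy the same equations on $J$. Here $f$ equals $\zeta$ on the left boundary and 0 on the right, while $g$ equals $-\zeta$ on the right boundary and 0 on the left. Both are positive on $J$.

For any interval $I\subseteq J$, the equations show that $\max_If$ is at most $6/\rho$ times the maximum of $f$ over the neighbors of $I$ outside $I$. Apply this to $\{m,\dots,2m-3\}$. Since $m$ is adjacent to $m-3,m-2,m-1$, we get
$$f_{m+1}\le\frac6\rho\max\{f_{m-3},f_{m-2},f_{m-1}\}\le6f_m.$$
No vertex $l\ge m+2$ has a neighbor smaller than $m$, so $f_l\le36f_m/\rho$ for all such $l\in J$.

Similarly, $m+5$ is adjacent to $m+6,m+7,m+8$, and no vertex $l\le m+3$ has a neighbor larger than $m+5$. So $g_l\le36g_{m+5}/\rho$ for all such $l\in J$.

Finally, $y_i=\rho^{-1}(1+O(1/\rho))$ for every $i$. The right-hand side of (7) is therefore $\rho^{-1}(1+O(1/\rho))(f_m+g_{m+5})$, which is positive. ∎

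***Proof of Theorem 1.4.*** By Theorem 1.1, an extremal graph has the form $K_2\vee H$. Let $\rho$ be its spectral radius. By Lemma 2.3, $H$ maximizes $F_H(\rho)$ among admissible graphs of order $N$.

We first show that $D(H)=D(H_n)$. Otherwise $D(H)\ge D(H_n)+3$, by Lemma 3.8 and congruence modulo 3. Then
$$W_1(H_n)-W_1(H)=\tfrac23\big(D(H)-D(H_n)\big)\ge D(H)/5.$$
By (4), $F_{H_n}(\rho)-F_H(\rho)\ge D(H)\big(\frac1{5\rho^2}-O(\rho^{-3})\big)>0$, a contradiction.

Now (4) gives $|W_i(H)-W_i(H_n)|\le14K^i$ for all $i$. So $(W_2,W_3,W_4)$ is lexicographically at least as large for $H$ as for $H_n$. As the order and size are fixed, comparing $W_2$ is the same as comparing $\psi$.

In $H(z)$, the first five vertices have degrees $4,4,5,5,6+z_5$, and the last five are symmetric. Every other vertex $i$ has degree $4+z_i+z_{i-3}$. Hence
$$\psi(H(z))=-4+3z_5+3z_{N-7}-\big|\{i:\ 6\le i\le N-5,\ z_i\ne z_{i-3}\}\big|.\tag{8}$$

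**Case 1.** $n\equiv0\pmod3$.

Here $D(H)=5$. By Lemma 3.8 and (6), $H\cong H(z)$ with all blocks of length 2. So $H\cong H_n$.

**Case 2.** $n\equiv2\pmod3$.

Here $D(H)=6$, so $H\cong H((110)^a1(011)^b)$ with $a,b\ge1$. By symmetry, assume $a\le b$. By (8), all these graphs have $\psi=0$.

Let $\delta$ be the vector with entries $d_H(i)-5$, and let $\eta=A(H)\delta$. Since $A(H)\mathbf 1=5\cdot\mathbf 1+\delta$, comparing $(W_3,W_4)$ lexicographically amounts to comparing $(\delta^{\rm T}\eta,\ \eta^{\rm T}\eta)$. For $a=1,2,3$, the entries at the vertices $1,\dots,16$ are as follows.
$$\begin{array}{c|c|rrrrrrrrrrrrrrrr}
a=1&\delta&-1&-1&0&0&2&0&0&1&-1&1&1&-1&1&1&-1&1\\
&\eta&1&1&0&0&-1&3&3&3&3&1&2&4&2&2&4&2\\\hline
a=2&\delta&-1&-1&0&0&2&1&-1&1&0&0&1&-1&1&1&-1&1\\
&\eta&1&1&1&1&-1&2&4&3&2&2&2&3&1&2&4&2\\\hline
a=3&\delta&-1&-1&0&0&2&1&-1&1&1&-1&1&0&0&1&-1&1\\
&\eta&1&1&1&1&-1&3&5&3&1&3&2&2&2&2&3&1
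\end{array}$$
The later entries agree in the three graphs. Over these 16 vertices, $\sum\delta_i\eta_i=-3$ in each case, while $\sum\eta_i^2$ equals $88$, $80$ and $84$, respectively.

As long as $a,b\ge3$, increasing $a$ by one only moves one period of pairs $(\delta_i,\eta_i)$, namely $(1,2),(-1,4),(1,2)$, from the right of the short block to its left. Both sums are unchanged. Hence $a=1$, and $H\cong H_n$.

**Case 3.** $n\equiv1\pmod3$.

Here $D(H)=7$. By (8), $\psi(H_n)=0$, so $\psi(H)\ge0$. Lemma 3.8 gives $H\cong H(z)$. By (6), the word $z$ has either two blocks of length 1 or one empty block, and all its other blocks have length 2.

Suppose there are two blocks of length 1, at positions $m<m'$. Then the set in (8) contains $m+1$, $m+2$ and $m'+2$, so $\psi(H)<0$, which is impossible.

So $H\cong H_{a,b}$, and we may assume $a\le b$. If $a=1$, then $z_5=0$, and (8) again gives $\psi(H)<0$. Thus $a\ge2$. If $b\ge a+2$, then $H_{a+1,b-1}$ is admissible by the construction in Section 3, and Lemma 4.1 contradicts the choice of $H$. Hence $b-a\le1$, and $H\cong H_n$.

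In all three cases $e(H_n)=\frac83N+O(1)$. By (1), ${\rm spex}_2(n)=\sqrt{2n}+\frac{19}6+O(n^{-1/2})$. ∎
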